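\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ther}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\UU{\mathbf{U}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\ZZ{\mathcal{Z}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\def\spinc{\mathrm{Spin}^c}
\def\sw{Seiberg-Witten}

\begin{document}

\baselineskip.525cm
\title[Mod 2 invariants of homology tori]{A short computation of the mod 2
Seiberg-Witten invariant of a homology torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
On a spin $4$-manifold, multiplication of spinors by the quaternion $j$ gives
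a symmetry of the unperturbed \sw\ equations. Morgan and
Szab\'o~\cite{morgan-szabo} used it to show that the invariant of the spin
structure on a homotopy K3 surface is odd, and Ruberman and
Strle~\cite{ruberman-strle} found the corresponding result for homology tori.
The obstacle in both cases is that a self-dual form which perturbs away the
reducible solutions also destroys the symmetry. Ruberman and Strle deal with
this by splitting the Dirac index bundle equivariantly, stabilizing the
equations, and perturbing the Kuranishi maps at the remaining degenerate
points.

Later treatments start from a $\mathrm{Pin}(2)$-equivariant finite-dimensional
approximation of the equations. After work of Bauer~\cite{bauer} and
Li~\cite{li} on further cases, Baraglia~\cite{baraglia} computed the mod $2$
invariant of every spin structure, using localization in equivariant
cohomology to prove a connected sum formula for a refined invariant.
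Adachi~\cite{adachi} recovered this computation for $b^+\ge 3$ from the
determinant line bundle of a $K$-theoretic degree of the approximation.

In this note we prove the theorem of Ruberman and Strle by comparing the
degrees of one line bundle on the two ends of a $3$-dimensional cobordism. The
equations are perturbed only by self-dual forms, and the symmetry is used only
where there are no reducibles. We need no Kuranishi maps, no
finite-dimensional approximation of the nonlinear equations, and no
equivariant cohomology or equivariant $K$-theory.

Throughout, $X$ is a {\em homology torus}: a closed, connected, oriented,
smooth spin $4$-manifold with $H_1(X;\Z)\cong\Z^4$ and $H_2(X;\Z)\cong\Z^6$.
Its {\em determinant} is
$$
\det(X)=|\langle\alpha_1\cup\alpha_2\cup\alpha_3\cup\alpha_4,[X]\rangle|
$$
for any basis $\alpha_1,\dots,\alpha_4$ of $H^1(X;\Z)$. The intersection form
is even and unimodular of rank $6$, so the signature $\sigma$ vanishes and
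$b^+=3$. As $H^2(X;\Z)$ has no torsion, there is just one $\spinc$ structure
with trivial determinant line. We write $\SW(X)$ for its \sw\ invariant.

\begin{ther}[Ruberman--Strle]\label{main}
For every homology torus $X$,
$$\SW(X)\equiv\det(X)\pmod 2 .$$
\end{ther}

In section 2 we let the perturbation range over a $3$-ball and obtain a
cobordism between two surfaces, carrying a tautological line bundle $L$. The
surface $\Sigma_0$ comes from the reducibles at the center of the ball, and
$\Sigma_1$ lies over the boundary sphere. Modulo $2$, the degree of $L$ is
$\det(X)$ on $\Sigma_0$ (section 3) and $\SW(X)$ on $\Sigma_1$ (section 4).

Several of the ingredients are borrowed. The idea of retaining the symmetry by
using a sphere of perturbations, on which $j$ acts antipodally, is taken
from~\cite{baraglia}. Sections 2 and 3 give a direct proof of a case of the
family wall-crossing formula of Li and Liu~\cite{li-liu}, with the reducibles
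blown up as in Okonek--Teleman~\cite{okonek-teleman}; the Chern character
calculation is the one in~\cite{ruberman-strle}. The closest earlier argument
is Adachi's, which rests on a topological constraint on a line bundle over the
sphere of perturbations with an antilinear lift of the antipodal map. The
simplification here is to apply such a constraint on the surface $\Sigma_1$
itself. There the bundle and the lift are already at hand, so nothing has to
be pushed forward to the sphere.

Fix a metric and a spin structure, with spinor bundles $W^\pm$ and Dirac
operator $D$; the complex index of $D$ is $-\sigma/8=0$. Put
$$
\Gamma^+=L^2_4(W^+),\qquad \Gamma^-=L^2_3(W^-),\qquad
\Omega=L^2_3(i\Lambda^2_+),
$$
and let $\KK$ be the space of coclosed imaginary $1$-forms of class $L^2_4$.
The kernel of $d^+\colon\KK\to\Omega$ is the $4$-dimensional space $\HH^1$ of
imaginary harmonic forms, and its image $V$ is closed of codimension $3$. With
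$D_a\psi=D\psi+a\cdot\psi$ and $q$ the usual quadratic map, the equations with
perturbation $\omega\in\Omega$ are
\begin{equation}\label{swe}
D_a\psi=0,\qquad d^+a-q(\psi)=\omega,\qquad (a,\psi)\in\KK\times\Gamma^+ .
\end{equation}
The moduli space is the quotient of the set of solutions by the group $\GG$ of
harmonic maps $u\colon X\to\U(1)$, acting by
$u(a,\psi)=(a-u^{-1}du,u\psi)$. We have $\GG=\U(1)\times\GG_0$, where $\GG_0$
consists of the maps equal to $1$ at a base point; $\GG_0$ translates $\KK$ by
a lattice in $\HH^1$.

From the foundations of the theory~\cite[Chapters 5 and 6]{morgan} we use the
following three facts, none of which involves the spin symmetry.
\begin{enumerate}
\item[(A)] If $(a_n,\psi_n)$ solves~\eqref{swe} with perturbation $\omega_n$,
and $\omega_n$ converges in $\Omega$, then up to the action of $\GG$ a
subsequence of $(a_n,\psi_n)$ converges in $\KK\times\Gamma^+$.
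\item[(B)] If $D_a\psi=0$ and $\psi\ne0$, then
$(b,\chi)\mapsto D_a\chi+b\cdot\psi$ maps $\KK\oplus\Gamma^+$ onto $\Gamma^-$.
(This is usually stated for unrestricted $b$. Exact forms can be dropped
because $df\cdot\psi=D_a(f\psi)$.)
\item[(C)] If $\omega\notin V$ and the solutions of~\eqref{swe} are cut out
transversally, then the moduli space is finite, and its cardinality is
congruent to $\SW(X)$ mod $2$.
\end{enumerate}

All degrees below lie in $\Z/2$, so orientations of moduli spaces play no
role. The degree of a complex line bundle on a closed surface means the value
of $w_2$, the reduction of $c_1$, on the mod $2$ fundamental class. Surfaces
may be disconnected or empty.

\section{Solutions over a ball of perturbations}
We begin by separating the length of the spinor from its direction. By (B),
the pairs $(a,\psi)$ with $D_a\psi=0$ and $\psi\neq0$ form a Hilbert manifold.
The group $\C^*\times\GG_0$ acts freely and properly on it, with quotient the
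Hilbert manifold
$$
\ZZ=\{(a,\ell)\mid a\in\KK,\ \ell\text{ a complex line in }\ker D_a\}/\GG_0 .
$$
The triples $(a,\ell,\chi)$ with $\chi\in\ell$, taken modulo $\GG_0$, form the
tautological line bundle $L\to\ZZ$. Writing $\phi$ for any element of $\ell$
of unit $L^2$ norm, define the smooth map
$$
\Phi\colon\ZZ\times[0,\infty)\to\Omega,\qquad
\Phi([a,\ell],t)=d^+a-t\,q(\phi).
$$
It sends the boundary $t=0$ into $V$. For $\omega\notin V$, the substitution
$\psi=\sqrt t\,\phi$ identifies $\Phi^{-1}(\omega)$ with the moduli space
of~\eqref{swe}, and the transversality in (C) says that $\omega$ is a regular
value of $\Phi$.

The map $\Phi$ is Fredholm of index $0$. Indeed, up to compact terms the
linearized equations are given by $d^+\oplus D$, of real index $4-3=1$;
passing from spinors to lines lowers the index by $2$, and the variable $t$
raises it by $1$. The map $\Phi$ is also proper. For if
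$\Phi([a_n,\ell_n],t_n)$ converges, then by (A) we may assume that $a_n$ and
$t_n=\|\psi_n\|^2_{L^2}$ converge. Elliptic estimates applied to
$D\phi_n=-a_n\cdot\phi_n$ then bound the unit spinors $\phi_n$ in $L^2_5$, so
a subsequence converges in $\Gamma^+$.

Let $B\subset\R^3$ be the closed unit ball. We use the family of perturbations
$$
\eta(v)=(1-|v|^2)\,\eta_0+v_1\eta_1+v_2\eta_2+v_3\eta_3,\qquad v\in B,
$$
where $\eta_0\in V$ and $\eta_1,\eta_2,\eta_3$ span a complement to $V$ in
$\Omega$. These parameters range over an open subset of $V\times\Omega^3$.
Note that $\eta(v)\in V$ only for $v=0$, and that $\eta(-v)=-\eta(v)$ on the
sphere $S^2=\partial B$. Set
$$
N=\{(z,t,v)\in\ZZ\times[0,\infty)\times B\mid\Phi(z,t)=\eta(v)\},
$$
and write $L$ also for the pullback of $L$ to $N$.

\begin{proposition}\label{cobordism}
For generic $\eta_0,\dots,\eta_3$, the space $N$ is a compact $3$-manifold
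whose boundary is the disjoint union of the closed surfaces
$$
\Sigma_0=N\cap\{t=0\}=\{[a,\ell]\in\ZZ\mid d^+a=\eta_0\},\qquad
\Sigma_1=N\cap\{|v|=1\}.
$$
Moreover:
\begin{enumerate}
\item[(i)] at each point $[a,\C\phi]$ of $\Sigma_0$, the map
$(b,\chi)\mapsto D_a\chi+b\cdot\phi$ takes $\HH^1\oplus\Gamma^+$ onto
$\Gamma^-$;
\item[(ii)] the projection $p\colon\Sigma_1\to S^2$ has degree $\SW(X)$
mod $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Phi$ is proper, $N$ is compact. At a point of $N$ with $t=0$ we have
$\eta(v)=d^+a\in V$, and so $v=0$. This gives the description of $\Sigma_0$,
and shows that $N$ misses the corner $t=0$, $|v|=1$.

Regard $\Phi(z,t)-\eta(v)$ as a function of the parameters $\eta_k$ as well as
of $(z,t,v)$. It is a submersion, and so are its restrictions to the faces
$t=0$ and $|v|=1$: where $v\ne0$ it suffices to vary $\eta_1,\eta_2,\eta_3$,
while at $v=0$ varying $\eta_0$ gives $V$ and varying $v$ gives a complement.
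For fixed parameters the function is Fredholm of index $3$. By the Sard--Smale
theorem~\cite{smale}, for generic parameters $0$ is a regular value of this
function and of both restrictions. Hence $N$ is a $3$-manifold with the stated
boundary.

Regularity on the face $t=0$ implies that the map $\ZZ\to V$,
$[a,\ell]\mapsto d^+a$, is a submersion along $\Sigma_0$. That is, every
element of $V$ equals $d^+b'$ for some solution $(b',\chi')$ of
$D_a\chi'+b'\cdot\phi=0$. Given $\xi\in\Gamma^-$, use (B) to solve
$D_a\chi+b\cdot\phi=\xi$, and subtract such a pair with $d^+b'=d^+b$. Then
$b-b'\in\HH^1$, which proves (i).

Finally, let $v$ be a regular value of $p$. Along
$p^{-1}(v)=\Phi^{-1}(\eta(v))$ we have $\ker d\Phi\cong\ker dp=0$, so $d\Phi$,
having index $0$, is onto. Now (ii) follows from (C).
\end{proof}

From now on we fix such a generic choice.

\begin{remark}
The term $\eta_0$ breaks the symmetry $v\mapsto-v$ in the interior of the
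ball. This is why ordinary transversality suffices at the reducibles.
\end{remark}

\section{Dirac operators and the surface $\Sigma_0$}
The surface $\Sigma_0$ lies over the $4$-torus of reducible solutions
$$
T=\{a\in\KK\mid d^+a=\eta_0\}/\GG_0 .
$$
After dividing by $\GG_0$, the operators $D_a$ form a Fredholm morphism
between Hilbert bundles over $T$ with fibres $\Gamma^\pm$. Let
$\Ind\in K(T)$ be its index. Translating $T$ to the torus $\HH^1/\GG_0$ of
flat connections changes the family by a homotopy, so we may compute $\Ind$
there.

The index theorem for families~\cite{atiyah-singer} gives
$$
\ch(\Ind)=\bigl(\hat A(X)\,e^{c_1(\UU)}\bigr)/[X],
$$
where $\UU\to X\times T$ is the Poincar\'e line bundle. Here $\hat A(X)=1$
because $\sigma=0$, and $c_1(\UU)=\sum_k\alpha_k\tau_k$ for a basis
$\tau_1,\dots,\tau_4$ of $H^1(T;\Z)$. The classes $\alpha_k\tau_k$ commute and
have square zero, so $e^{c_1(\UU)}=\prod_k(1+\alpha_k\tau_k)$. Only the top
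term of this product has degree $4$ along $X$, whence
$\ch(\Ind)=\pm\det(X)\,\tau_1\tau_2\tau_3\tau_4$. Since $\ch_1=c_1$,
$\ch_2=\frac12c_1^2-c_2$, and $H^*(T;\Z)$ has no torsion,
\begin{equation}\label{chern}
c_1(\Ind)=0,\qquad\langle c_2(\Ind),[T]\rangle=\pm\det(X).
\end{equation}

\begin{proposition}\label{inner}
The degree of $L$ on $\Sigma_0$ is $\det(X)$ mod $2$.
\end{proposition}

\begin{proof}
As in the definition of $\Ind$, choose smooth sections $s_1,\dots,s_n$ of the
bundle with fibre $\Gamma^-$ which span the cokernel of $D_a$ at every point
of $T$. We may take $n\ge2$. The spaces
$$
E_a=\Bigl\{(\chi,w)\in\Gamma^+\oplus\C^n\Bigm|
D_a\chi+\sum_kw_ks_k(a)=0\Bigr\}
$$
form a rank $n$ bundle $E\to T$ with $\Ind=[E]-[\C^n]$. Let $\lambda$ be the
tautological line bundle over the bundle $\PP(E)$ of lines in $E$, and put
$x=c_1(\lambda^*)$.

The map $(\chi,w)\mapsto w$ defines a section of $(\lambda^*)^{\oplus n}$. Its
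zeros are the lines contained in $\ker D_a$, so its zero set is $\Sigma_0$,
and there $\lambda=L$. The tangent space to $E$ at a point $(a,\phi,0)$
consists of the triples $(b,\chi,w)\in\HH^1\oplus\Gamma^+\oplus\C^n$ with
$$
D_a\chi+b\cdot\phi+\sum_kw_ks_k(a)=0 .
$$
When $\phi\neq0$, Proposition~\ref{cobordism}(i) shows that every $w$ occurs
in such a triple. Thus the section is transverse to zero, $\Sigma_0$ is
Poincar\'e dual to $x^n$, and the degree we want is
$\langle x^{n+1},[\PP(E)]\rangle$ mod $2$.

Since $c_1(E)=0$ and $\dim T=4$, the defining relation for the Chern classes
of $E$ reads $x^n+c_2(E)\,x^{n-2}=0$. The class $x^{n-1}$ evaluates to $1$ on
a fibre of $\PP(E)$, so by~\eqref{chern}
\[
\langle x^{n+1},[\PP(E)]\rangle=-\langle c_2(E),[T]\rangle=\pm\det(X).\qedhere
\]
\end{proof}

\section{The involution on $\Sigma_1$}
We now bring in the symmetry. The quaternion $j$ acts on $W^\pm$ as an
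antilinear isometry of square $-1$, commuting with $D$ and with Clifford
multiplication by real forms. Because $a$ and $q(\psi)$ are imaginary, it
follows that
$$
D_{-a}(j\psi)=jD_a\psi,\qquad q(j\psi)=-q(\psi).
$$
The map $(a,\ell,\chi)\mapsto(-a,j\ell,j\chi)$ intertwines the actions of $u$
and $\bar u$ for $u\in\GG_0$. It therefore defines an involution $j$ of $\ZZ$,
together with an antilinear lift to $L$ whose square is $-1$. We have
$\Phi(jz,t)=-\Phi(z,t)$, and $\eta$ is odd on $S^2$. Hence
$$
\iota(z,t,v)=(jz,t,-v)
$$
is an involution of $\Sigma_1$. It covers the antipodal map of $S^2$, and in
particular it is free.

\begin{proposition}\label{outer}
The degree of $L$ on $\Sigma_1$ is $\SW(X)$ mod $2$.
\end{proposition}

\begin{proof}
Let $H$ be the tautological line bundle over $S^2=\C\PP^1$. The map
$(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ of $\C^2$ lifts the antipodal map to an
antilinear map of $H$ with square $-1$. So $\iota$ has antilinear lifts of
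square $-1$ to both $L$ and $p^*H$, and their tensor product is a lift to
$L\otimes p^*H$ of square $+1$. As a real $2$-plane bundle, $L\otimes p^*H$ is
therefore pulled back from the surface $\Sigma_1/\iota$. The double covering
$\Sigma_1\to\Sigma_1/\iota$ sends the mod $2$ fundamental class to zero, and
$H$ has degree $1$, so
$$
0=\langle w_2(L\otimes p^*H),[\Sigma_1]\rangle=\deg(L|_{\Sigma_1})+\deg p .
$$
By Proposition~\ref{cobordism}(ii), $\deg p$ is $\SW(X)$ mod $2$.
\end{proof}

\begin{remark}
The vanishing just used is the topological form of a classical fact: on a real
algebraic curve without real points, a line bundle defined over $\R$ has even
degree.
\end{remark}

\section{Conclusion of the proof}
The bundle $L$ is defined over all of the compact $3$-manifold $N$, so
$w_2(L)$ evaluates to zero on $\partial N=\Sigma_0\sqcup\Sigma_1$. By
Propositions~\ref{outer} and~\ref{inner},
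$$
\SW(X)\equiv\deg(L|_{\Sigma_1})\equiv\deg(L|_{\Sigma_0})\equiv\det(X)\pmod2 .
$$
This proves Theorem~\ref{main}.\qed

\section{Some other spin manifolds}
The absence of torsion in the homology of $X$ served only to single out a
$\spinc$ structure. The same proof gives the congruence for every spin
structure on a closed, connected $4$-manifold with $b_1=4$, $b^+=3$ and
$\sigma=0$.

The argument also recovers the theorem of Morgan and
Szab\'o~\cite{morgan-szabo} on homotopy K3 surfaces. In that case $b_1=0$,
$b^+=3$ and $D$ has complex index $2$, so $\Phi$ again has index $0$ and
sections 2 and 4 apply. The torus $T$ is a single point $a$. The kernel of
$D_a$ is nonzero, so Proposition~\ref{cobordism}(i) says that $D_a$ is onto.
Thus $\Sigma_0=\PP(\ker D_a)$ is a projective line and $L$ is its tautological
bundle. This bundle has odd degree, and so the invariant is odd.

\end{document}
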